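# Weak-interaction corrections to nucleon-decay constraints on dimension-7 baryon-number-violating operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the nucleon-decay limits on dimension-7 baryon-number-violating SMEFT operators by including three effects absent from the existing renormalization-group analysis. The largest is the one-loop rotation of the right-handed down quarks into their mass basis. With the same flavor convention and data as that analysis, it improves 62 (71) of the 297 limits at least tenfold in the up-quark (down-quark) basis, typically by two to three orders of magnitude. If flavor is defined at the new physics scale, these limits tighten by a further factor of about 30 or more, and the largest total gain is $10^9$. The other two effects, lepton–bottom $W$ exchange and weak hyperon mixing, improve 12 limits by factors between 3 and $10^3$ wherever flavor is defined. We also fix from lattice data a low-energy constant so far estimated by dimensional analysis.

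## I. Introduction

Nucleon decay tests baryon number at scales that no collider can reach. If the particles responsible are heavy, their effects are described by baryon-number-violating (BNV) operators of the standard model effective field theory (SMEFT) [1]. Six operators of dimension 7 (dim-7) [2] are the leading source of decays with $\Delta(B+L)=0$, such as $p\to\nu K^+$ and $n\to e^-K^+$.

An operator containing a heavy fermion still makes nucleons decay, because the weak interaction changes flavor [3]. At dimension 6 this has been used to constrain operators with a bottom [4] or top quark [5]. At dimension 7, tree-level limits were obtained in Ref. [6]. Liao, Ma and Zhao [7] then combined one-loop renormalization-group (RG) evolution with tree-level matching onto the low-energy effective theory (LEFT). They bounded all 297 Wilson coefficients (WCs) using the data in Table I. Ma [8] has since constrained the derivative operators with three $d$ quarks through $n\to\ell^-\pi^+$. For the WCs considered below, the limits of Ref. [7] are to our knowledge the strongest available.

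Many of the weakest of these limits belong to operators with a right-handed bottom quark $b_R$ or with two $s_R$ fields. RG mixing typically connects them to nucleon decay only at the price of two small Yukawa couplings. We calculate three effects that avoid this price.

1. A top loop corrects the down-quark mass matrix. Diagonalizing it mixes $b_R$ with $s_R$ and $d_R$ in proportion to $y_t^2y_{s,d}/y_b$, rather than $y_by_{s,d}$.
2. $W$ exchange between the lepton and the bottom quark generates a dim-7 LEFT operator with only one power of $y_b$.
3. The $\Delta S=1$ interaction gives the proton a $\Sigma^+$ component, on which operators with two strange quarks can act.

Several ingredients are known. Re-diagonalization of running Yukawa matrices, or back-rotation, was studied for baryon-number-conserving operators in Ref. [9] and for $t_R$ in dim-6 BNV operators in Ref. [5]. The relevant self-energy is familiar from mass and mixing renormalization [10]. Reference [4] estimated $W$ loops with two mass insertions, and Ref. [11] used weak baryon mixing for $|\Delta B|=2$ processes. What is new here is the calculation of these effects for the dim-7 operators and the resulting limits.

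**Table I.** Lower limits on partial lifetimes in units of $10^{30}$ yr, as compiled in Ref. [7].

| $p\to\nu\pi^+$ | $p\to\nu K^+$ | $n\to\nu\pi^0$ | $n\to\nu\eta$ | $n\to\nu K^0$ | $n\to e^-K^+$ | $n\to\mu^-K^+$ |
|---|---|---|---|---|---|---|
| 390 | 6610 | 1400 | 158 | 780 | 32 | 57 |

## II. Formalism for $\Delta(B+L)=0$ nucleon decays beyond tree-level matching

### A. SMEFT dim-7 BNV operators

We use the basis of Ref. [7]:

$$
\begin{aligned}
\mathcal O^{prst}_{\bar Ldud\tilde H}&=\epsilon_{\alpha\beta\gamma}(\overline{L_p}d_r^\alpha)(\overline{u_s^{\beta C}}d_t^\gamma)\tilde H,\\
\mathcal O^{prst}_{\bar LdddH}&=\epsilon_{\alpha\beta\gamma}(\overline{L_p}d_r^\alpha)(\overline{d_s^{\beta C}}d_t^\gamma)H,\\
\mathcal O^{prst}_{\bar eQdd\tilde H}&=\epsilon_{ij}\epsilon_{\alpha\beta\gamma}(\overline{e_p}Q_r^{i\alpha})(\overline{d_s^{\beta C}}d_t^\gamma)\tilde H^j,\\
\mathcal O^{prst}_{\bar LdQQ\tilde H}&=\epsilon_{ij}\epsilon_{\alpha\beta\gamma}(\overline{L_p}d_r^\alpha)(\overline{Q_s^{\beta C}}Q_t^{i\gamma})\tilde H^j,\\
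\mathcal O^{prst}_{\bar LQdDd}&=\epsilon_{\alpha\beta\gamma}(\overline{L_p}\gamma_\mu Q_r^\alpha)(\overline{d_{\{s}^{\beta C}}iD^\mu d_{t\}}^\gamma).
\end{aligned}\tag{1}
$$

We leave aside the sixth operator, $\mathcal O_{\bar eddDd}$, whose matrix element is known only from dimensional analysis [8].

The Lagrangian is summed over all flavor indices, and each WC has the flavor symmetry of its operator. Thus $C_{\bar LQdDd}$ is symmetric in $s,t$, while $C_{\bar eQdd\tilde H}$ and $C_{\bar LdddH}$ are antisymmetric. The last also obeys $C^{p123}=C^{p213}-C^{p312}$. We switch on one independent WC at $\Lambda_{\rm NP}=10^8$ GeV and quote limits on $c=\Lambda_{\rm NP}^3|C(\Lambda_{\rm NP})|$. The limits in Table V of Ref. [7] are denoted by $\bar c$.

With the Yukawa term $-\bar QY_dHd$, the three fields $d_r$ are labelled as eigenvectors of the running matrix $Y_d^\dagger Y_d$ at some scale $\mu_0$. We consider two choices.

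- **$\mu_0=M_Z$.** Reference [7] fixes the form of the running Yukawa matrices at the electroweak scale, so this choice gives the direct comparison. Its code takes inputs at $M_Z$ and has a default electroweak scale of 80 GeV [12]. Of the two, $M_Z$ gives the weaker new limits.
- **$\mu_0=\Lambda_{\rm NP}$.** This is appropriate for a model whose BNV couplings are aligned with the Yukawa matrix at the scale where they arise.

In both cases the other fields are labelled as in the up- or down-quark basis of Ref. [7].

The inputs at $M_Z$ are those of Ref. [12]:

- $(m_d,m_s,m_b,m_t)=(0.0027,\,0.0551,\,2.85,\,169)$ GeV;
- $(g',g,g_s)=(0.3576,\,0.6515,\,1.2203)$;
- CKM parameters that give $|V_{ub}|=0.00362$, $|V_{td}|=0.00907$, $|V_{ts}|=0.0414$ and $|V_{tb}|=0.999$.

In the standard phase convention, $\phi=\arg(V_{td}V_{ts}^*)$ has $|\sin\phi|=0.39$.

### B. Matching the down-quark mass matrix onto the LEFT

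Let $T$ be the projector on the top direction in the space of quark doublets, so that $T_{ij}=V_{ti}^*V_{tj}$ in the down-quark mass basis. Appendix A shows that, up to a flavor-universal factor, the one-loop LEFT mass matrix is

$$
M_d\propto[1+\delta_t(\mu)T]\,Y_d(\mu),\tag{2}
$$

$$
\delta_t(\mu)=\frac{y_t^2}{16\pi^2}\left[\frac34\ln\frac{\mu^2}{m_t^2}+\frac{5-11x}{8(1-x)}-\frac{3x^2\ln x}{4(1-x)^2}\right].\tag{3}
$$

Here $x=g^2/(2y_t^2)=0.225$, and the couplings are in the $\overline{\rm MS}$ scheme. The result is gauge independent. Numerically $\delta_t(M_Z)=-2.53\times10^{-3}$, and $\delta_t$ vanishes at $\mu_*\simeq120$ GeV.

This correction matters because diagonalization divides the off-diagonal entries of $M_d^\dagger M_d$ by $m_b^2$. Vertex corrections that turn $b_R$ into $s_R$ have no such denominator, and are smaller by a factor of order $y_b^2/y_t^2$.

### C. Matching onto dim-7 LEFT operators

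The LEFT contains the operators [7,13]

$$
i\overline{\partial_\mu\nu_{Lp}}\,\mathcal N^{RL,\mu}_{yzw},\qquad
\mathcal N^{RL,\mu}_{yzw}=\epsilon_{\alpha\beta\gamma}\,q^\alpha_{R\{y}\big(\overline{q^{\beta C}_{Rz\}}}\gamma^\mu q^\gamma_{Lw}\big),\tag{4}
$$

with coefficients $C^p_{\partial\bar\nu yzw}$. They are generated from $\mathcal O_{\bar LdddH}$ when its charged lepton exchanges a $W$ with a bottom quark. For light down-type flavors $r,s$, the leading logarithm is, up to an overall phase (Appendix A),

$$
C^p_{\partial\bar\nu rsu}=k_b\big(C^{prs3}_{\bar LdddH}+C^{psr3}_{\bar LdddH}\big),\qquad
k_b=\frac{y_b|V_{ub}|}{16\pi^2}\ln\frac{M_W^2}{m_b^2}=2.2\times10^{-6}.\tag{5}
$$

We use $m_b=4.18$ GeV in the logarithm and take $y_b$ and the WCs at $M_Z$. This is conservative, since QCD running increases both toward lower scales.

### D. Chiral matching

We use leading-order chiral perturbation theory (ChPT) [13] with the inputs of Ref. [7]: $f_\pi=130.4$ MeV, $D=0.730$, $F=0.447$ and $\hat c_2=1.32\times0.01269\ {\rm GeV}^3$. A neutrino mode with reduced amplitude $\tilde C$ has the width

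$$
\Gamma=\frac{m_N}{32\pi f_\pi^2}\Big(1-\frac{m_M^2}{m_N^2}\Big)^2|\tilde C|^2 .\tag{6}
$$

Table I then requires $|\tilde C|<3.3\times10^{-33}$ GeV for $p\to\nu K^+$ and $|\tilde C|<5.3\times10^{-33}$ GeV for $n\to\nu\pi^0$.

The operators (4) involve a constant $c_3$, estimated as $0.011\ {\rm GeV}^3$ in Refs. [7,8,13]. Appendix B shows that it is fixed by the normalization $f_N$ of the leading-twist nucleon distribution amplitude [14]. The lattice value $f_N(2\,{\rm GeV})=3.54\times10^{-3}\ {\rm GeV}^2$ [15] grows by 3% on running to $\Lambda_\chi=1.2$ GeV, which gives

$$
|c_3|=\Lambda_\chi f_N\simeq4.4\times10^{-3}\ {\rm GeV}^3 .\tag{7}
$$

Existing limits dominated by $c_3$ should therefore be relaxed by a factor of about 2.5. We use Eq. (7) throughout.

For $\mathcal O_{\bar Ldud\tilde H}$, consider the symmetric combination $C^{p112}=C^{p211}=C_S$. It induces $p\to\nu K^+$ with

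$$
\tilde C=\frac{v}{\sqrt2}\hat c_2A\,C_S,\qquad
A=1+\frac{D+3F}{2}\frac{m_N}{m_\Lambda}+\frac{D-F}{2}\frac{m_N}{m_\Sigma}=1.98 .\tag{8}
$$

By the $U(3)$ symmetry of the right-handed down quarks, $C_S$ has the same RG factor as $C^{p111}$, which is 1.33 [7]. Its limit is therefore $\bar c_S=4.3\times10^{-10}$.

The doubly strange coefficient $C^{p212}$ contributes to the same mode through one $\Delta S=1$ vertex. Appendix B gives its amplitude as Eq. (8) with

$$
C_S\to\pm\theta_h\,C^{p212},\qquad\theta_h=2.2\times10^{-7}.\tag{9}
$$

Hyperon decay data do not fix the sign.

## III. Improved analysis of nucleon decays

### A. Solving the RG equations

Keeping the top Yukawa coupling in the nonuniversal term, the one-loop equation for $Y_d$ is [16]

$$
16\pi^2\frac{dY_d}{d\ln\mu}=\Big(-\frac32y_t^2\,T+\text{universal terms}\Big)Y_d .\tag{10}
$$

The projector $T$ is constant in this approximation. Hence

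$$
Y_d(\mu_0)\propto[1+(e^{-I}-1)T]\,Y_d(\mu),\qquad I=\frac32\int_\mu^{\mu_0}\frac{y_t^2}{16\pi^2}\,d\ln\mu' .\tag{11}
$$

Combining this with Eq. (2) gives, in the mass basis,

$$
\mathcal H_{ij}\equiv(Y_d^\dagger Y_d)_{ij}(\mu_0)\propto m_im_j\Big(\delta_{ij}-\frac{\kappa}{1+\kappa}T_{ij}\Big),\qquad
\kappa=e^{2I}(1+\delta_t)^2-1 .\tag{12}
$$

The matching scale $\mu$ cancels between $I$ and $\delta_t$, as it must.

The matrix $\mathcal H$ is hierarchical. Its heaviest eigenvector has components $\mathcal H_{i3}/\mathcal H_{33}\simeq-\kappa(m_i/m_b)T_{i3}$. The two light eigenvectors are those of

$$
\mathcal H_{ij}-\frac{\mathcal H_{i3}\mathcal H_{3j}}{\mathcal H_{33}}\propto m_im_j(\delta_{ij}-\kappa T_{ij}),\qquad i,j=1,2,
$$

where we have used $T_{33}\simeq1$. The field labelled $j$ at $\mu_0$ is therefore $\sum_iR_{ij}d_{Ri}$ in terms of mass eigenstates, with

$$
R_{ii}\simeq1,\qquad R_{ij}\simeq-R_{ji}^*\simeq-\kappa\,\frac{m_i}{m_j}V_{ti}V_{tj}^*\quad(i<j).\tag{13}
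$$

The relative corrections are of order $m_i^2/m_j^2$ and $\kappa(1-|V_{tb}|^2)$. Charm loops change $R_{12}$ by a few percent.

To evaluate $\kappa$, set $\mu=M_Z$ and $t=\ln(\mu_0/M_Z)$. The standard one-loop solution for $y_t$ gives

$$
e^{2I}=\Big[1-\frac{9y_t^2(M_Z)}{16\pi^2}\int_0^tE(t')\,dt'\Big]^{-1/3},
$$

$$
E(t)=(1+0.1320t)^{-8/7}(1+0.0170t)^{-27/38}(1-0.0111t)^{17/82}.\tag{14}
$$

For $\mu_0=10^8$ GeV we have $t=13.91$. At five equally spaced points from 0 to $t$, the integrand equals 1, 0.618, 0.432, 0.323 and 0.252. Simpson's rule gives 6.81 for the integral, so $e^{2I}=1.164$. The angles $\theta_{ij}=|R_{ij}|$ follow in Table II.

**Table II.** Right-handed mixing angles.

| $\mu_0$ | $\kappa$ | $\theta_{23}$ | $\theta_{13}$ | $\theta_{12}$ |
|---|---|---|---|---|
| $M_Z$ | $-5.06\times10^{-3}$ | $4.04\times10^{-6}$ | $4.34\times10^{-8}$ | $9.3\times10^{-8}$ |
| $10^8$ GeV | $0.158$ | $1.26\times10^{-4}$ | $1.36\times10^{-6}$ | $2.9\times10^{-6}$ |

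For comparison, $\kappa=-7.4\times10^{-3}$ at 80 GeV and $\kappa=0.034$ at 1 TeV.

### B. Constraints at a higher new physics scale

The RG equations of the WCs need not be solved again. The matrix $R$ is a constant unitary redefinition of the fields $d_r$, so we may apply it at $\Lambda_{\rm NP}$ and evolve with mass-eigenstate labels. In that basis $Y_d$ is aligned at $\mu_*$, where tree-level matching has no enhanced correction. This is the calculation of Ref. [7] with the electroweak scale moved to $\mu_*$, which changes its logarithms by 2–3%. Its limits $\bar c$ therefore apply to WCs with mass-eigenstate labels, and we take them as input.

Interference can be bounded without knowing any phases. Define

$$
\|C\|=\max_f\sqrt{\Gamma_f(C)/\Gamma_f^{\rm exp}},\tag{15}
$$

where $f$ runs over Table I and $C$ is in units of $\Lambda_{\rm NP}^{-3}$. Each amplitude is linear in $C$, so $\|C\|$ obeys the triangle inequality. The tensor $e_b$ that represents one independent WC with mass-eigenstate labels has $\|e_b\|=1/\bar c_b$.

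A unit WC with label $a$ at $\mu_0$ equals $\sum_bw_be_b$. The weights $w_b$ are obtained by applying $R$ to each right-handed down-quark index. Requiring $\|C\|\le1$ gives

$$
c_a\le\Bigg[\frac{|w_b|}{\bar c_b}-\sum_{b'\ne b}\frac{|w_{b'}|}{\bar c_{b'}}\Bigg]^{-1}\tag{16}
$$

for any $b$ that makes the bracket positive. For the operators with antisymmetric indices, the leading weights follow from

$$
\begin{aligned}
C^{p112}_{\bar LdddH}&\to C^{p112}+R_{12}C^{p212}+R_{23}C^{p113}+R_{13}\,(2C^{p312}-C^{p213}),\\
C^{pr12}_{\bar eQdd\tilde H}&\to C^{pr12}+R_{23}C^{pr13}-R_{13}C^{pr23}.
\end{aligned}\tag{17}
$$

The doubly strange WCs $C^{p212}$ of $\mathcal O_{\bar Ldud\tilde H}$ and $\mathcal O_{\bar LdddH}$ need one more step, because the long-distance $\Delta S=1$ amplitude can be as large as the $R_{12}$ term. The two cannot cancel. The long-distance amplitude has no absorptive part, since baryons with $S=-1$ and meson states with $S=2$ are heavier than the nucleon. It is proportional to the real product $V_{ud}V_{us}^*$, up to terms of relative order $10^{-3}$. Time reversal then makes its form factors real relative to the direct ones, whereas $R_{12}$ carries the phase $\phi$. Real and imaginary parts add in quadrature in the width. We may therefore use Eq. (16) with $\theta_{12}|\sin\phi|$ in place of $\theta_{12}$, whatever the size of the long-distance term.

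Table III in Appendix C lists the limits that Eq. (16) improves at least tenfold for $\mu_0=M_Z$. There are 62 in the up-quark basis and 71 in the down-quark basis. We discuss the results in three parts.

First, operators with one $b_R$ and otherwise light fields gain up to a factor of about 2000 in the convention of Ref. [7]. For example,

$$
c^{p311}_{\bar Ldud\tilde H}:\qquad0.26\;\longrightarrow\;1.3\times10^{-4}\ \ (\mu_0=M_Z),\qquad4.3\times10^{-6}\ \ (\mu_0=\Lambda_{\rm NP}).\tag{18}
$$

The effective scale $|C|^{-1/3}$ rises from $1.6\times10^8$ GeV to $2\times10^9$ GeV and $6\times10^9$ GeV, respectively. The largest gain is for $c^{p313}_{\bar Ldud\tilde H}$, which contains two $b_R$ fields. Its limit falls from $4.7\times10^9$ to 2.5 for $\mu_0=\Lambda_{\rm NP}$.

Second, these gains depend on $\mu_0$, because different values of $\mu_0$ define different one-operator hypotheses. If the labels are instead defined as the physical mass eigenstates, then $\kappa=0$ and the rotation gives no gain. That alignment is not natural for a model at $\Lambda_{\rm NP}$. To keep the limit 0.26 in Eq. (18), its couplings would have to compensate $\kappa=0.158$ to within $3\times10^{-6}$.

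Third, the other two effects hold for every $\mu_0$, including $\kappa=0$. For the operators (4), the reduced amplitudes are [7]

$$
|\tilde C|=0.91\,\frac{|c_3|}{2\Lambda_\chi}\,(m_N^2-m_M^2)\times
\begin{cases}\frac{3}{\sqrt2}\,|C_{\partial\bar\nu ddu}|,&n\to\nu\pi^0,\\[2pt] |C_{\partial\bar\nu dsu}|,&p\to\nu K^+.\end{cases}\tag{19}
$$

They imply $|C_{\partial\bar\nu ddu}|<1.75\times10^{-30}\ {\rm GeV}^{-3}$ and $|C_{\partial\bar\nu dsu}|<3.15\times10^{-30}\ {\rm GeV}^{-3}$. We insert Eq. (5) and the RG factor 1.28 of $C_{\bar LdddH}$, read from the limits of Ref. [7] with and without running. After subtracting the RG-mixing term as in Eq. (16), we find for all lepton flavors

$$
c^{p113}_{\bar LdddH}<0.34,\qquad c^{p213}_{\bar LdddH}<0.61,\qquad c^{p312}_{\bar LdddH}<1.5 .\tag{20}
$$

The previous limits were $(5.2,\,3.9,\,21)$ for $p=(1,2,3)$ in the first case, 6.4 in the second and 4.7 in the third. This mechanism feeds only neutrino modes. It does not interfere with the $\mathcal O_{\bar LdddH}$ entries of Table III, which come from $n\to\ell^-K^+$.

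For the doubly strange operator, $|R_{12}\pm\theta_h|\ge\theta_h|\sin\phi|$ holds for every real $\kappa$. Equation (9) thus gives

$$
c^{p212}_{\bar Ldud\tilde H}<\frac{\bar c_S}{\theta_h|\sin\phi|}=5\times10^{-3},\tag{21}
$$

compared with 6.3 in Ref. [7]. For $\kappa=0$ the limit is $2\times10^{-3}$.

All numbers are central values and share the hadronic and leading-logarithmic uncertainties of Ref. [7]. We estimate the additional uncertainties as follows.

- Two-loop QCD corrections may change $\kappa$ by about 25% at $M_Z$ and by a few percent at $\Lambda_{\rm NP}$.
- Unenhanced one-loop matching terms can change the contribution of the unrotated operator. That contribution is below 7% of the leading term in every entry of Table III.
- The entry $c^{p313}_{\bar Ldud\tilde H}$ at $\mu_0=M_Z$ is quadratic in $\delta_t$. Uncalculated multiloop terms may be comparable, so it is only an order-of-magnitude estimate. At $\mu_0=\Lambda_{\rm NP}$ the rotation term is $10^3$ times larger.
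- Equation (20) omits nonlogarithmic terms, which we expect at the 30% level. Equation (21) relies on lowest-order ChPT for hyperon decays and may be off by a factor of two.

## IV. Summary

We have added three weak-interaction effects to the RG analysis of dim-7 BNV operators. The rotation of right-handed down quarks in Eq. (13) dominates the nucleon-decay amplitude of many operators containing $b_R$ or two $s_R$ fields. Without new data or a change of flavor convention, it strengthens between a fifth and a quarter of the 297 limits at least tenfold. The gain is larger when flavor is defined at the new physics scale.

Lepton–bottom $W$ exchange and hyperon mixing give twelve improved limits that hold for any alignment scale. The relation $|c_3|=\Lambda_\chi f_N$ replaces a dimensional estimate by a lattice result. Limits on operators that mediate nucleon decay at tree level are not strengthened. Since Eq. (13) does not depend on the operator, it also applies to dim-6 BNV operators with $b_R$.

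## Appendix A: One-loop matching

**Mass matrix.** Neutral bosons and tadpoles are flavor universal up to terms of order $Y_d^\dagger Y_d$, which we neglect. At low momentum, the top loops with a $W$ or a charged Goldstone boson add

$$
\delta\mathcal L=Z_L\,\overline{d_L}\,T\,i\gamma^\mu\partial_\mu d_L-\frac{v}{\sqrt2}Z_m\big(\overline{d_L}\,TY_d\,d_R+{\rm H.c.}\big).\tag{A1}
$$

We work in Feynman gauge and use CKM unitarity to subtract the massless-quark $W$ loop. This gives

$$
16\pi^2Z_m=y_t^2J_0,\qquad16\pi^2Z_L=y_t^2J_1+g^2\big(J_1-J_1|_{m_t=0}\big),
$$

$$
J_n=\int_0^1dz\,z^n\ln\frac{\mu^2}{zM_W^2+(1-z)m_t^2}.\tag{A2}
$$

The terms with $y_t^2$ come from the Goldstone loop. With $L_t=\ln(\mu^2/m_t^2)$, the integrals are

$$
\begin{aligned}
J_0&=L_t+1+\frac{x\ln x}{1-x},\\
J_1&=\frac{L_t}{2}+\frac{3-x}{4(1-x)}+\frac{x(2-x)\ln x}{2(1-x)^2},\\
J_1-J_1|_{m_t=0}&=\frac1{2(1-x)}+\frac{\ln x}{2(1-x)^2}.
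\end{aligned}\tag{A3}
$$

Normalizing the kinetic term gives $\delta_t=Z_m-Z_L/2$. With $g^2=2xy_t^2$, this is Eq. (3).

In a general $R_\xi$ gauge, the $\xi$-dependent terms contain $J_n$ with $M_W^2\to\xi M_W^2$. In units of $y_t^2/16\pi^2$, the Goldstone boson contributes $(Z_L,Z_m)=(J_1,J_0)$. The longitudinal part of the $W$ propagator contributes $(2J_0-J_1,0)$. Their sum has $Z_L=2Z_m$ and drops out of $\delta_t$.

**Lepton–bottom exchange.** The terms of $C_{\bar LdddH}\mathcal O_{\bar LdddH}$ with $b_R$ in the second bilinear can be written as

$$
\overline{\ell_{Lp}}\,\mathcal D_\gamma\,b_R^\gamma,\qquad
\mathcal D_\gamma=\sqrt2\,v\,C^{prs3}\epsilon_{\alpha\beta\gamma}\,d^\alpha_{Rr}\overline{d^{\beta C}_{Rs}} .\tag{A4}
$$

We contract $\ell$ and $b$ with the Fermi interaction $-(2V_{ub}^*/v^2)(\overline{\nu_L}\gamma^\mu\ell_L)(\overline{b_L}\gamma_\mu u_L)$. Chirality selects the mass term of the bottom propagator. Up to a phase, the loop is

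$$
\frac{2V_{ub}^*m_b}{v^2}\int\frac{d^4k}{(2\pi)^4}\frac{k_\rho\;\overline{\nu_L}\gamma^\mu\gamma^\rho\mathcal D\gamma_\mu u_L}{k^2[(k-q)^2-m_b^2]},\qquad q=p_\nu-p_u .\tag{A5}
$$

In its logarithmic part, the momentum integral equals $(q_\rho/2)\,(i/16\pi^2)\ln(M_W^2/m_b^2)$.

The matrix $\mathcal D$ has a scalar and a tensor part, so $\gamma^\mu\gamma^\rho\mathcal D\gamma_\mu=-2\tilde{\mathcal D}\gamma^\rho$. Here $\tilde{\mathcal D}$ has the sign of the tensor part reversed, which up to an overall sign interchanges the two spectator quarks.

The $p_u$ term is proportional to $m_u$ by the Dirac equation, and we drop it. In the $p_\nu$ term, the scalar part of $\mathcal D$ vanishes by the neutrino equation of motion. This also removes the terms with $b_R$ in the first bilinear, which are purely scalar. The tensor part is symmetric in $r,s$ and gives the operator (4) with coefficient $2k_bC^{prs3}$. Symmetrizing yields Eq. (5).

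## Appendix B: Chiral Lagrangian

**The constant $c_3$.** Its definition in Refs. [7,13] amounts to

$$
\langle0|\mathcal N^{RL,\mu}_{ddu}|n(p)\rangle=\frac{c_3}{\Lambda_\chi}\Big(p^\mu-\frac14\gamma^\mu\,p\!\cdot\!\gamma\Big)P_Ru_n .\tag{B1}
$$

Let $z$ be a lightlike vector and $\hat z=z\cdot\gamma$. Define $X_{ijk}$ by

$$
\langle0|\hat z\,z_\mu\mathcal N^{RL,\mu}_{ijk}|n\rangle=X_{ijk}\,(z\cdot p)\,\hat zP_Ru_n .
$$

Since $\hat z^2=0$, Eq. (B1) gives $X_{ddu}=c_3/\Lambda_\chi$. After this projection each chiral quark field has a single spinor component. The operator is then automatically symmetric in its two right-handed flavors.

The definition of $f_N$ [14], written for the neutron, is

$$
\langle0|\epsilon_{\alpha\beta\gamma}(\overline{d^{\alpha C}}\hat z\,d^\beta)\,\gamma_5\hat z\,u^\gamma|n\rangle=\pm f_N\,(z\cdot p)\,\hat z\,u_n .\tag{B2}
$$

With the color contraction, $\overline{d^C}\hat zd=2\,\overline{d_R^C}\hat zd_L$. Hence $|X_{udd}|=f_N/2$. The isospin-3/2 combination cannot annihilate a neutron, so $X_{ddu}+2X_{udd}=0$. It follows that $|X_{ddu}|=f_N$, which is Eq. (7).

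**Doubly strange amplitude.** Write $\xi=e^{i\Pi/f_\pi}$, where $\Pi$ and $B$ denote the usual meson and baryon octet matrices. The operator $\mathcal O^{p212}_{\bar Ldud\tilde H}$ is realized as [13]

$$
-a\,\overline{\nu_L}(\xi^\dagger B_R\xi)_{32}=-a\,\overline{\nu_L}\Big(\Xi_R^0-\frac{i}{f_\pi}K^-\Sigma_R^++\dots\Big),\qquad
a=-\frac{v}{\sqrt2}\hat c_2C^{p212}.\tag{B3}
$$

The weak octet Lagrangian is $h_D{\rm Tr}\,\bar B\{\xi^\dagger h\xi,B\}+h_F{\rm Tr}\,\bar B[\xi^\dagger h\xi,B]+{\rm H.c.}$, with $h_{ij}=\delta_{i3}\delta_{j2}$ [17]. It contains

$$
(h_D-h_F)\overline{\Sigma^+}p+\frac{3h_F-h_D}{\sqrt6}\overline{\Xi^0}\Lambda-\frac{h_D+h_F}{\sqrt2}\overline{\Xi^0}\Sigma^0 .\tag{B4}
$$

There is no weak $p\,\Xi^0K$ contact term, because $h$ commutes with the $K^-$ generator.

The strong vertices have the form $(g_{BB'}/f_\pi)\overline{B'}\gamma^\mu\gamma_5B\,\partial_\mu K^-$, with

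$$
g_{\Sigma^+\Xi^0}=D+F,\qquad g_{p\Lambda}=-\frac{D+3F}{\sqrt6},\qquad g_{p\Sigma^0}=\frac{D-F}{\sqrt2}.
$$

For a massless lepton, a pole $B'$ with BNV vertex $C_{B'}\overline{\nu_L}B'_R$ contributes $-g_{BB'}C_{B'}m_N/m_{B'}$ to $\tilde C$ [7].

There are two classes of tree diagrams. In the first, the proton mixes into $\Sigma^+$ with amplitude $(h_D-h_F)/(m_\Sigma-m_N)$. The $\Sigma^+$ then decays through the contact term or the $\Xi^0$ pole. In the second, the proton emits the kaon and becomes a $\Lambda$ or $\Sigma^0$. This baryon mixes into $\Xi^0$, whose propagator supplies a factor $1/m_\Xi$. The sum is $\tilde C=aw$, with

$$
\begin{aligned}
w={}&\frac{h_D-h_F}{m_\Sigma-m_N}\Big[1+(D+F)\frac{m_N}{m_\Xi}\Big]\\
&-\frac{m_N}{m_\Xi}\Big[\frac{(D+3F)(3h_F-h_D)}{6m_\Lambda}+\frac{(D-F)(h_D+h_F)}{2m_\Sigma}\Big].
\end{aligned}\tag{B5}
$$

As a check, suppose the mixings (B4) came from a pure $d$–$s$ rotation by an angle $\theta$. Then

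$$
h_F-h_D\to\theta(m_\Sigma-m_N),\qquad3h_F-h_D\to3\theta(m_\Xi-m_\Lambda),\qquad h_D+h_F\to\theta(m_\Xi-m_\Sigma).
$$

Equation (B5) reduces to $w=-\theta A$, in agreement with Eq. (8).

The measured $S$-wave amplitudes for $\Sigma^-\to n\pi^-$ and $\Lambda\to p\pi^-$ [18] give $h_F-h_D=1.88$ and $(h_D+3h_F)/\sqrt6=1.42$. The unit is $G_Fm_\pi^2f_\pi=2.96\times10^{-8}$ GeV. Thus $h_D=-0.54$ and $h_F=1.34$, which reproduce the $\Xi^-\to\Lambda\pi^-$ amplitude to 6%. We obtain $|w|=4.4\times10^{-7}$ and $\theta_h=|w|/A=2.2\times10^{-7}$.

## Appendix C: Constraints on the dimensionless Wilson coefficients

**Table III.** Upper limits on $c$ from Eq. (16). The second and third columns give the leading weight and the WC it multiplies, with that WC's limit $\bar c$ at its first appearance. A slash separates up- and down-quark bases, and (U) or (D) marks a row for one basis only. The index $p$ takes the values 1, 2, 3. The starred entry is an order-of-magnitude estimate.

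| Indices | Weight | Leading WC: $\bar c$ | Ref. [7] | $\mu_0=M_Z$ | $\mu_0=\Lambda_{\rm NP}$ |
|---|---|---|---|---|---|
| $\mathcal O_{\bar Ldud\tilde H}$ | | | | | |
| $p113$ | $\theta_{23}$ | $p112$: $1.7\cdot10^{-9}$ | 0.85 | $4.3\cdot10^{-4}$ | $1.4\cdot10^{-5}$ |
| $p311$ | $\theta_{23}$ | $p211$: $5.4\cdot10^{-10}$ | 0.26 | $1.3\cdot10^{-4}$ | $4.3\cdot10^{-6}$ |
| $p213$ | $\theta_{13}$ | $p211$ | 11.4 | 0.012 | $4.0\cdot10^{-4}$ |
| $p312$ | $\theta_{13}$ | $p112$ | 19.3 | 0.039 | $1.3\cdot10^{-3}$ |
| $p212$ | $0.39\,\theta_{12}$ | $C_S$: $4.3\cdot10^{-10}$ | 6.3 | 0.012 | $3.8\cdot10^{-4}$ |
| $p313$ | $\theta_{13}\theta_{23}$ | $C_S$ | $4.7\cdot10^9$ | $2.5\cdot10^3\ (*)$ | 2.5 |
| $p323$ | $\theta_{23}$ | $p223$: 0.093 | $4.3\cdot10^7$ | $5.4\cdot10^4$ | $1.7\cdot10^3$ |
| $p333$ | $\theta_{23}$ | $p233$: $9.8\cdot10^{-3}$ | $5.1\cdot10^6$ | $5.8\cdot10^3$ | 190 |
| $\mathcal O_{\bar LdddH}$ | | | | | |
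| 1113 | $\theta_{23}$ | 1112: $8.7\cdot10^{-9}$ | 5.2 | $2.2\cdot10^{-3}$ | $6.9\cdot10^{-5}$ |
| 2113 | $\theta_{23}$ | 2112: $6.4\cdot10^{-9}$ | 3.9 | $1.6\cdot10^{-3}$ | $5.1\cdot10^{-5}$ |
| 1213 | $\theta_{13}$ | 1112 | 6.4 | 0.21 | $6.4\cdot10^{-3}$ |
| 2213 | $\theta_{13}$ | 2112 | 6.4 | 0.15 | $4.7\cdot10^{-3}$ |
| 1312 | $2\theta_{13}$ | 1112 | 4.7 | 0.10 | $3.2\cdot10^{-3}$ |
| 2312 | $2\theta_{13}$ | 2112 | 4.7 | 0.075 | $2.4\cdot10^{-3}$ |
| 1212 | $0.39\,\theta_{12}$ | 1112 | 5.8 | 0.25 | $7.7\cdot10^{-3}$ |
| 2212 | $0.39\,\theta_{12}$ | 2112 | 5.8 | 0.18 | $5.7\cdot10^{-3}$ |
| $\mathcal O_{\bar eQdd\tilde H}$ | | | | | |
| 1113 | $\theta_{23}$ | 1112: $(5.3/5.2)\cdot10^{-9}$ | 2.6 / 2.5 | $1.3\cdot10^{-3}$ | $4.2\cdot10^{-5}$ |
| 2113 | $\theta_{23}$ | 2112: $(4.1/4.0)\cdot10^{-9}$ | 0.37 / 0.36 | $1.0\cdot10^{-3}$ | $3.2\cdot10^{-5}$ |
| 1123 | $\theta_{13}$ | 1112 | 15.4 / 15.5 | 0.12 | $3.9\cdot10^{-3}$ |
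| 1213 (U) | $\theta_{23}$ | 1212: $2.3\cdot10^{-8}$ | 11 | $5.7\cdot10^{-3}$ | $1.8\cdot10^{-4}$ |
| 2213 (U) | $\theta_{23}$ | 2212: $1.8\cdot10^{-8}$ | 0.14 | $4.6\cdot10^{-3}$ | $1.4\cdot10^{-4}$ |
| 1223 (U) | $\theta_{13}$ | 1212 | 94 | 0.53 | 0.017 |
| 1313 | $\theta_{23}$ | 1312: $(5.2/68)\cdot10^{-7}$ | 240 / 3300 | 0.13 / 1.7 | 0.0041 / 0.054 |
| 2313 | $\theta_{23}$ | 2312: $(3.9/52)\cdot10^{-7}$ | 2.7 / 38 | 0.10 / 1.3 | 0.0031 / 0.041 |
| 1323 | $\theta_{13}$ | 1312 | $(2.3/32)\cdot10^3$ | 12 / 160 | 0.38 / 5.0 |
| $\mathcal O_{\bar LdQQ\tilde H}$ | | | | | |
| $p311$ | $\theta_{23}$ | $p211$: $4.9\cdot10^{-10}$ | 0.24 | $1.2\cdot10^{-4}$ | $3.9\cdot10^{-6}$ |
| $p312$ | $\theta_{23}$ | $p212$: $(2.3/23)\cdot10^{-9}$ | 1.1 | $(5.8/65)\cdot10^{-4}$ | $(1.8/21)\cdot10^{-5}$ |
| $p313$ | $\theta_{23}$ | $p213$: $(5.4/71)\cdot10^{-8}$ | 26 / 340 | 0.014 / 0.18 | $(4.3/57)\cdot10^{-4}$ |
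| $p321$ | $\theta_{23}$ | $p221$: $(23/2.3)\cdot10^{-9}$ | 0.44 / 0.46 | $(60/5.7)\cdot10^{-4}$ | $(19/1.8)\cdot10^{-5}$ |
| $p322$ (D) | $\theta_{13}$ | $p122$: $7.8\cdot10^{-9}$ | 21 | 0.18 | $5.8\cdot10^{-3}$ |
| $p323$ (D) | $\theta_{23}$ | $p223$: $3.4\cdot10^{-6}$ | 620 | 0.85 | 0.027 |
| $p331$ (D) | $\theta_{23}$ | $p231$: $4.0\cdot10^{-8}$ | 73 | $9.9\cdot10^{-3}$ | $3.2\cdot10^{-4}$ |
| $p332$ (D) | $\theta_{23}$ | $p232$: $2.5\cdot10^{-6}$ | 390 | 0.68 | 0.022 |
| $p333$ (D) | $\theta_{23}$ | $p233$: $5.9\cdot10^{-4}$ | $1.6\cdot10^5$ | 150 | 4.9 |
| $\mathcal O_{\bar LQdDd}$ | | | | | |
| $p133$ | $\theta_{23}$ | $p123$: $(8.0/7.9)\cdot10^{-4}$ | $(4.2/120)\cdot10^3$ | 210 / 200 | 6.4 / 6.3 |
| $p233$ (U) | $\theta_{23}$ | $p223$: $3.3\cdot10^{-3}$ | $1.8\cdot10^4$ | 890 | 27 |
| $p333$ | $\theta_{23}$ | $p323$: 0.018 / 0.021 | $(6.9/160)\cdot10^4$ | 5000 / 5400 | 150 / 170 |

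The leading inputs for $\mathcal O_{\bar LQdDd}$ contain one $b_R$ and reach nucleon decay by mixing into operators without a derivative. They are therefore unaffected by Eq. (7).

## Appendix D: An illustrative example

Consider $C^{p311}_{\bar Ldud\tilde H}$ with $\mu_0=M_Z$. With mass-eigenstate labels it becomes $e_{311}+R_{23}e_{211}+R_{13}e_{111}$, apart from negligible rotations of the light $d$ field. The inputs from Ref. [7] are $\bar c_{311}=0.26$, $\bar c_{211}=5.4\times10^{-10}$ and $\bar c_{111}=8.5\times10^{-10}$. The bracket in Eq. (16) is

$$
\frac{4.04\times10^{-6}}{5.4\times10^{-10}}-\frac{4.34\times10^{-8}}{8.5\times10^{-10}}-\frac1{0.26}\simeq7480-51-4 ,
$$

so $c<1.3\times10^{-4}$. The last and smallest term is the only one present in the analysis with tree-level matching.

The subtraction matters more for $C^{p333}_{\bar Ldud\tilde H}$, where either $b_R$ can rotate. Here $\bar c_{233}=9.8\times10^{-3}$, $\bar c_{332}=0.019$, $\bar c_{133}=2.4\times10^{-3}$ and $\bar c_{331}=4.7\times10^{-3}$. The bracket is

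$$
\frac{\theta_{23}}{\bar c_{233}}-\frac{\theta_{23}}{\bar c_{332}}-\frac{\theta_{13}}{\bar c_{133}}-\frac{\theta_{13}}{\bar c_{331}}\simeq(4.12-2.13-0.18-0.09)\times10^{-4},
$$

with the unrotated term negligible. Even with fully destructive interference, $c<5.8\times10^3$, compared with the previous $5.1\times10^6$.
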